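\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\NN}{\mathcal N}
\newcommand{\bN}{\mathbf N}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[A short proof of the Chang--Jin theorem]{A short proof of the Chang--Jin generalization of the McKay conjecture for $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Jin proved that a $p$-solvable group and its Sylow $p$-normalizer have equally many irreducible characters that are stable along a given normal $p$-series and whose degrees have a given $p$-part. Their proof uses $p$-special characters, Lewis's self-stabilizing pairs and a counting theorem of Wolf. We prove the full theorem from textbook facts, using none of these. The point is that stability is a fixed-point condition for the Sylow subgroup, and this condition survives the standard reductions of Clifford theory.
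\end{abstract}
\maketitle

\section{Introduction}

All groups are finite, $p$ is a prime, and ``constituent'' means irreducible constituent. Let $G$ be a $p$-solvable group with a Sylow $p$-subgroup $P$ and a \emph{normal $p$-series}
\[
\NN:\quad 1=N_0\le N_1\le\dots\le N_n=G .
\]
This means that $N_j\nor G$ and that each $N_j/N_{j-1}$ is a $p$-group or a $p'$-group. Every subgroup $X$ of $G$ is given the series $\{X\cap N_j\}$.

Call $\chi\in\Irr(X)$ \emph{stable} if, whenever $N_j/N_{j-1}$ is a $p$-group, $X\cap N_j$ fixes one (and hence every) constituent of $\chi_{X\cap N_{j-1}}$. Let $\Irr(X,\NN)$ be the set of stable characters of $X$, and let $\Irr_i(X,\NN)$ consist of those with $\chi(1)_p=p^i$. We prove the main theorem of Chang and Jin \cite{CJ}.

\begin{thmA}
With this notation, the following hold.
\begin{enumerate}
\item $\Irr_0(G,\NN)=\Irr_{p'}(G)$ and $\Irr_0(\bN_G(P),\NN)=\Irr_{p'}(\bN_G(P))$.
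\item $|\Irr_i(G,\NN)|=|\Irr_i(\bN_G(P),\NN)|$ for all $i\ge0$.
\item $\Irr_i(G,\NN)$ is nonempty if and only if $p^i=\alpha(1)$ for some $\alpha\in\Irr(P,\NN)$.
\item $|\Irr(G,\NN)|=|\Irr(\bN_G(P),\NN)|$.
\end{enumerate}
\end{thmA}

\subsection*{Previous work}
The case $i=0$ of (2) is the McKay conjecture for $p$-solvable groups, proved by Okuyama and Wajima \cite{OW} and independently by Dade \cite{Da}. Cabanes and Sp\"ath \cite{CS} completed the proof of that conjecture for all finite groups.

The only earlier proof of Theorem A known to us is the one in \cite{CJ}. It takes three bodies of results as input:
\begin{itemize}
\item the theory of $p$-special characters, including the existence of a largest subgroup to which a character of $P$ extends \cite{IN,Is18};
\item Lewis's conjugacy and irreducibility theorems for self-stabilizing pairs \cite{L06,L10};
\item Wolf's theorem that $G$ has exactly $|\Irr(\bN_G(P)/P)|$ $p'$-special characters \cite[Corollary 1.16]{Wo}, a McKay-type theorem that rests on the Okuyama--Wajima argument.
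\end{itemize}
Three further inductions along $\NN$ then parametrize the stable characters, and Wolf's theorem counts the parameters.

\subsection*{What is new}
The proof is new, and it removes all three inputs and the parametrization. We observe that $\chi$ is stable exactly when $P$ fixes a constituent of $\chi_N$ for every $N\in\NN$. We then show that this property passes to and from normal subgroups of $p'$-index and Clifford correspondents. As a result, the classical induction for the $p$-solvable McKay conjecture (see \cite{OW,Na}) proves all of Theorem A.

That induction ends in a count of characters of $p'$-groups due to Okuyama and Wajima. We prove this count in Section \ref{s:coprime}, together with the case of the Glauberman correspondence that it needs. So no McKay-type theorem is quoted. The companion results of \cite{CJ}, namely the parametrization (Theorem C) and the canonical bijection in odd order (Theorem B), are neither used nor reproved.

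\subsection*{Textbook facts}
We use Clifford's theorem, the Clifford correspondence, and the theorems of Schur--Zassenhaus, Maschke, Wedderburn and Skolem--Noether. We also use the following, where $N\nor X$ and $\theta\in\Irr(N)$. In (F2)--(F5), $\theta$ is assumed to be $X$-invariant.
\begin{itemize}
\item[(F1)] If $\chi\in\Irr(X|\theta)$, then $\chi(1)/\theta(1)$ divides $|X:N|$ \cite[11.29]{Is76}.
\item[(F2)] If $X/N$ is cyclic, then $\theta$ extends to $X$. If $(|N|,|X:N|)=1$, then $\theta$ has a unique extension $\hat\theta$ whose determinant has order prime to $|X:N|$ \cite[11.22, 8.16]{Is76}.
\item[(F3)] If $\beta\in\Irr(X)$ and $\theta\beta_N$ is irreducible, then multiplication by $\beta$ is a bijection $\Irr(X|\theta)\to\Irr(X|\theta\beta_N)$ \cite[6.16]{Is76}. The case $\theta=1_N$ is Gallagher's theorem.
\item[(F4)] If $U\le X$, $X=NU$ and $\theta_{N\cap U}$ is irreducible, then restriction is a bijection $\Irr(X|\theta)\to\Irr(U|\theta_{N\cap U})$ \cite[Lemma 2.11]{Is18}.
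\item[(F5)] There are a group $\wt X$, a central subgroup $Z$ of $\wt X$, a character $\lambda\in\Irr(Z)$ and an isomorphism $X/N\to\wt X/Z$ with the following property. For $N\le Y\le X$, let $\wt Y/Z$ be the image of $Y/N$. Then there are bijections $\Irr(Y|\theta)\to\Irr(\wt Y|\lambda)$, $\chi\mapsto\wt\chi$, which preserve multiplicities in restrictions between such subgroups and satisfy $\chi(1)=\theta(1)\wt\chi(1)$ \cite[11.23, 11.24, 11.28]{Is76}.
\end{itemize}

Write $s_i(X)=|\Irr_i(X,\NN)|$, and let $s_i(X|\varphi)$ count the members of $\Irr_i(X,\NN)$ lying over $\varphi$. The stabilizer of $\varphi$ in $X$ is $X_\varphi$, and $\Irr_P(K)$ is the set of $P$-invariant members of $\Irr(K)$.

\section{Stability as a fixed-point condition}

The lemmas of this section also apply with $G$ replaced by any subgroup containing $P$.

\begin{lem}\label{fix}
For $\chi\in\Irr(G)$, the following are equivalent.
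\begin{itemize}
\item[(a)] $\chi$ is stable.
\item[(b)] $\chi$ has a \emph{fixed chain}: characters $\theta_j\in\Irr_P(N_j)$ with $\theta_n=\chi$ and each $\theta_{j-1}$ under $\theta_j$.
\item[(c)] $P$ fixes a constituent of $\chi_N$ for every $N\in\NN$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (a), and suppose that $\theta_n=\chi,\dots,\theta_j$ have been chosen. The number of distinct constituents of $(\theta_j)_{N_{j-1}}$ divides $|N_j:N_{j-1}|$, and it is $1$ if this index is a power of $p$. So it is prime to $p$, and $P$ fixes some constituent $\theta_{j-1}$. This gives (b), which implies (c). Finally, (c) implies (a), because $N_j\le N_{j-1}P$ when $N_j/N_{j-1}$ is a $p$-group.
\end{proof}

\begin{lem}\label{index}
Let $P\le M\nor G$, and let $\chi\in\Irr(G)$ lie over $\psi\in\Irr(M)$. Then $\chi(1)_p=\psi(1)_p$, and $\chi$ is stable if and only if $\psi$ is stable.
\end{lem}

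\begin{proof}
The first claim follows from (F1). If $\psi$ is stable, then by Lemma \ref{fix}, $P$ fixes a constituent of $\chi_{M\cap N}$ for every $N\in\NN$. Conversely, this condition implies that $\psi$ is stable: when $N_j/N_{j-1}$ is a $p$-group, the normal subgroup $M\cap N_j\le(M\cap N_{j-1})P$ of $G$ then fixes one, and so every, constituent of $\chi_{M\cap N_{j-1}}$.

So let $N\in\NN$ and $D=M\cap N$. It suffices to show that $P$ fixes a constituent of $\chi_N$ if and only if it fixes a constituent of $\chi_D$. Note that $N/D$ is a $p'$-group and $[N,P]\le D$. If $\eta\in\Irr_P(N)$, then the number of distinct constituents of $\eta_D$ is prime to $p$, so $P$ fixes one.

Conversely, let $\mu\in\Irr_P(D)$. We show that $P$ fixes every $\eta\in\Irr(N|\mu)$, a known fact about coprime action (cf.\ \cite[Chapter 13]{Is76}). Write $\eta=\tau^N$ with $\tau\in\Irr(N_\mu|\mu)$. For $x\in N_\mu$, the group $Y=D\langle x\rangle$ is normalized by $P$. By (F2) and Gallagher's theorem, $\Irr(Y|\mu)$ consists of $|Y:D|$ extensions of $\mu$, so $P$ fixes one of them. The others are its products with characters of $Y/D$, so $P$ fixes them all. Thus $P$ fixes $\tau_Y$. As $x$ was arbitrary, $P$ fixes $\tau$, and hence $\eta$.
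\end{proof}

\begin{lem}\label{clifford}
Let $L\in\NN$, and let $\Phi$ be a set of representatives of the $\bN_G(P)$-orbits on the $P$-invariant stable characters of $L$. Then
\[
s_i(G)=\sum_{\varphi\in\Phi}s_i(G_\varphi|\varphi).
\]
\end{lem}

\begin{proof}
If $\varphi$ and $\varphi^g$ both lie in $\Irr_P(L)$, then Sylow's theorem in $G_\varphi$ gives $g\in G_\varphi\bN_G(P)$. So no irreducible character of $G$ lies over two members of $\Phi$. The constituents on $L$ of a stable character are stable by definition. Hence, after conjugating by $\bN_G(P)$, every stable character of $G$ has a fixed chain passing through a member of $\Phi$.

Fix $\varphi\in\Phi$ and put $T=G_\varphi\ge P$. Let $\xi\in\Irr(T|\varphi)$ and $\chi=\xi^G$, so that $\chi(1)_p=\xi(1)_p$. By the Clifford correspondence, it remains to show that $\xi$ is stable if and only if $\chi$ is.

If $(\tau_j)$ is a fixed chain for $\xi$, then each induced character $(\tau_j)^{N_j}$ is a $P$-invariant constituent of $\chi_{N_j}$. It is irreducible because either $N_j\le L\le T$, or $L\le N_j$ and $\tau_j\in\Irr(T\cap N_j|\varphi)$. So $\chi$ is stable.

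Conversely, let $(\theta_j)$ be a fixed chain for $\chi$ through $\varphi$. If $N_j\le L$, then $\theta_j$ lies under $\varphi$, and so under $\xi$. Otherwise, the Clifford correspondent $\tau_j\in\Irr(T\cap N_j|\varphi)$ of $\theta_j$ is $P$-invariant by uniqueness. It lies under some constituent of $\chi_T$, which lies over $\varphi$ and therefore equals $\xi$. So $\xi$ is stable by Lemma \ref{fix}(c).
\end{proof}

\section{The coprime count}\label{s:coprime}

The two lemmas of this section are known. The first is due to Glauberman \cite{Gl}, and its formulation with the Brauer map goes back to Alperin \cite{Al}. The second is the Okuyama--Wajima count \cite{OW}; see also \cite[Chapter 8]{Na} and \cite{MV}. We keep their idea of reducing to an abelian group acting irreducibly, and carry it out by comparing commutators under the Brauer map.

Let $k$ be the quotient of the ring of algebraic integers by a maximal ideal containing $p$. It is an algebraically closed field of characteristic $p$. For a $p'$-group $X$ and $\chi\in\Irr(X)$, let $e_\chi\in kX$ be the reduction of $\frac{\chi(1)}{|X|}\sum_{x}\chi(x^{-1})x$. Its coefficient at $1$ is $\chi(1)^2/|X|\ne0$. The $e_\chi$ are therefore nonzero orthogonal central idempotents, and there are $\dim\bZ(kX)$ of them. So they are the primitive idempotents of $\bZ(kX)$, and each $kXe_\chi$ is a full matrix algebra.

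If a $p$-group $Q$ acts on a group $X$, the \emph{Brauer map} $\Br_Q\colon(kX)^Q\to k\bC_X(Q)$ deletes from a $Q$-fixed element all terms outside $\bC_X(Q)$. It is an algebra homomorphism. Indeed, for $c\in\bC_X(Q)$, the terms of the coefficient $\sum_{xy=c}a_xb_y$ of a product are constant on $Q$-orbits of pairs $(x,y)$, so only the fixed pairs contribute.

\begin{lem}\label{glaub}
Let a $p$-group $P$ act on a $p'$-group $K$, and let $C=\bC_K(P)$. Then $\Br_P(e_\theta)=e_{\theta^*}$ defines a bijection $\theta\mapsto\theta^*$ from $\Irr_P(K)$ to $\Irr(C)$.
\end{lem}

\begin{proof}
If $c,c'\in C$ are conjugate in $K$, then $P$ has a fixed point on the set $\{x\in K:c^x=c'\}$, whose size $|\bC_K(c)|$ is prime to $p$. So $\Br_P$ sends the $K$-class sum of $c$ to its $C$-class sum, and maps $\bZ(kK)^P$ onto $\bZ(kC)$.

Now $\bZ(kK)^P$ is spanned by the $P$-orbit sums of the $e_\theta$. Members of one orbit have the same coefficients on $C$, so a nontrivial orbit sum maps to $0$. The $P$-fixed $e_\theta$ map to orthogonal idempotents with nonzero coefficient at $1$. These span $\bZ(kC)$, so they are its primitive idempotents.
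\end{proof}

Next we recall the count of Schur and Gallagher \cite{Ga}. Let $X$ be a $p'$-group, let $K\nor X$, and let $\theta\in\Irr(K)$ be $X$-invariant. Put $A=X/K$ and $S=kKe_\theta$. The algebra $kXe_\theta$ is the direct sum of the spaces $Sx$, one for each coset $a=Kx$. By Skolem--Noether, $x$ acts on the matrix algebra $S$ as an inner automorphism. So $Sx=Su_a$ for a unit $u_a$ of $kXe_\theta$ that commutes with $K$. Since $\bZ(S)=ke_\theta$, the elements of $Sx$ commuting with $K$ form the line $ku_a$.

It follows that $u_au_b\in k^\times u_{ab}$, and that $A$ acts on $\bigoplus_a ku_a$ by conjugation, with $b$ acting as $u_b$ does. For commuting $a,b\in A$, define $\omega_\theta(a,b)\in k^\times$ by
\[
(u_a)^b=u_b^{-1}u_au_b=\omega_\theta(a,b)\,u_a .
\]
The $A$-fixed points of $\bigoplus_aku_a$ form $\bZ(kXe_\theta)$. This centre has dimension $|\Irr(X|\theta)|$, because $e_\theta=\sum_{\chi\in\Irr(X|\theta)}e_\chi$. As $A$ permutes the lines $ku_a$, we obtain
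\begin{equation}\label{count}
|\Irr(X|\theta)|=\#\{\text{conjugacy classes }a^A:\ \omega_\theta(a,b)=1\text{ for all }b\in\bC_A(a)\}.
\end{equation}
If $A$ is abelian, then $\omega_\theta$ is the commutator map of the central extension $\bigcup_ak^\times u_a$ of $A$. It is then an \emph{alternating form}: it is multiplicative in each variable, and $\omega_\theta(a,a)=1$.

\begin{lem}\label{OW}
In a group $\Gamma$, let $K$ be a normal $p'$-subgroup, $P$ a $p$-subgroup, and $V$ a $p'$-subgroup normalizing $P$ with $V\cap K=\bC_K(P)$. If $\theta\in\Irr(K)$ is $PV$-invariant, then
\[
|\Irr(KV|\theta)|=|\Irr(V|\theta^*)|.
\]
\end{lem}

\begin{proof}
Put $C=\bC_K(P)$ and identify $KV/K$ with $A=V/C$. The map $\Br_P$ commutes with conjugation by $V$, so $\theta^*$ is $V$-invariant. By \eqref{count}, it suffices to prove that $\omega_\theta(a,b)=\omega_{\theta^*}(a,b)$ for commuting $a,b\in A$. Replacing $V$ by the preimage of $\langle a,b\rangle$, we may assume that $A$ is abelian. We prove $\omega_\theta=\omega_{\theta^*}$ by induction on $|P|$, the case $P=1$ being trivial.

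Let $Q\le P$ be a minimal normal subgroup of $PV$. Then $Q\le\bZ(P)$ is elementary abelian, and $A$ acts irreducibly on it. By Schur's lemma, $A/\bC_A(Q)$ is cyclic. Put $K_1=\bC_K(Q)$, and define $\theta_1\in\Irr(K_1)$ by $e_{\theta_1}=\Br_Q(e_\theta)$. Both $K_1$ and $\theta_1$ are $PV$-invariant, and we identify $K_1V/K_1$ with $A$.

Let $a=Cv\in\bC_A(Q)$. Since $Q$ fixes $v$ and $e_\theta$ and normalizes $K$, it stabilizes the line $ku_a$. As $k^\times$ has no element of order $p$, it fixes $u_a$, and hence $u_a^{-1}$. The element $\Br_Q(u_a)$ lies in $kK_1e_{\theta_1}v$ and commutes with $K_1$. It is nonzero, because $\Br_Q(u_a)\Br_Q(u_a^{-1})=e_{\theta_1}$. So it spans the line attached to $a$ and $\theta_1$. Since $\Br_Q$ commutes with conjugation by $V$, we get
\[
\omega_\theta(a,b)=\omega_{\theta_1}(a,b)\qquad\text{for all }a\in\bC_A(Q),\ b\in A .
\]
Thus $\omega_\theta/\omega_{\theta_1}$ descends to an alternating form on the cyclic group $A/\bC_A(Q)$. Such a form is trivial, so $\omega_\theta=\omega_{\theta_1}$.

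Finally, $K_1V$ embeds in $K_1PV/Q$, and there we have $\bC_{K_1}(P/Q)=C$ and $\Br_{P/Q}(e_{\theta_1})=\Br_P(e_\theta)=e_{\theta^*}$. By induction, $\omega_{\theta_1}=\omega_{\theta^*}$.
\end{proof}

\section{Proof of Theorem A}

We return to $G$, $P$ and $\NN$, and first treat the case to which the induction reduces.

\begin{prop}\label{base}
Suppose that $K=N_1$ is a $p'$-group and that $M=KP\nor G$. Let $Z\le M\cap\bZ(G)$ and $\lambda\in\Irr(Z)$. Then $s_i(G|\lambda)=s_i(\bN_G(P)|\lambda)$ for all $i$.
\end{prop}

\begin{proof}
Write $\bN_G(P)=P\rtimes V$. Then $G=MV$ by the Frattini argument. The group $C=\bC_K(P)=K\cap\bN_G(P)$ is a normal $p'$-subgroup of $\bN_G(P)$, so $C=V\cap K$. Also $Z=Z_{p'}\times Z_p$ with $Z_{p'}\le C$ and $Z_p\le P$. Identify $\Irr(P)$ with $\Irr(M/K)$.

By Lemma \ref{fix}(c), $\psi\in\Irr(M)$ is stable if and only if its restriction to $M\cap N_j=K(P\cap N_j)$ is homogeneous for all $j\ge1$. By (F2) and Gallagher's theorem, the condition for $j=1$ says that $\psi=\hat\theta\alpha$ for a unique pair $(\theta,\alpha)\in\Irr_P(K)\times\Irr(P)$. By Gallagher's theorem in $K(P\cap N_j)$, the other conditions then say that each $\alpha_{P\cap N_j}$ is homogeneous, that is, that $\alpha$ is stable.

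We have $\psi(1)_p=\alpha(1)$. The central $p$-group $Z_p$ lies in $\ker\hat\theta$, since the degree and the determinantal order of $\hat\theta$ are prime to $p$. So the members of $\Irr_i(M,\NN)$ over $\lambda$ correspond $V$-equivariantly to the pairs $(\theta,\alpha)$ with
\[
\theta\in\Irr_P(K)\text{ over }\lambda_{Z_{p'}},\qquad
\alpha\in\Irr_i(P,\NN)\text{ over }\lambda_{Z_p}.
\]

For such a pair, put $W=V_\theta\cap V_\alpha$, which contains $C$. The stabilizer of $\hat\theta\alpha$ in $G$ is $MW$. Moreover $\alpha$ extends to $MW/K$ by (F2), and $M\cap KW=K$. The Clifford correspondence, (F3) and (F4) give, in turn,
\[
|\Irr(G|\hat\theta\alpha)|=|\Irr(MW|\hat\theta\alpha)|=|\Irr(MW|\hat\theta)|=|\Irr(KW|\theta)|.
\]
Therefore, by Lemma \ref{index},
\begin{equation}\label{sum}
s_i(G|\lambda)=\sum_{(\theta,\alpha)}\bigl|\Irr\bigl(K(V_\theta\cap V_\alpha)\,\big|\,\theta\bigr)\bigr|,
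\end{equation}
where the sum runs over representatives of the $V$-orbits of pairs.

The group $\bN_G(P)$ satisfies the same hypotheses, with $C$ in place of $K$ and with the same $P$ and $V$. So \eqref{sum} with $C$ in place of $K$ computes $s_i(\bN_G(P)|\lambda)$. The bijection $\theta\mapsto\theta^*$ is $V$-equivariant. It preserves the character $\nu$ of $Z_{p'}$ lying below, as one sees by applying $\Br_P$ to $e_\nu e_\theta=e_\theta$. Hence $(\theta,\alpha)\mapsto(\theta^*,\alpha)$ matches the terms of the two sums, and matching terms are equal by Lemma \ref{OW}, applied with $W$ in place of $V$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove (2) by induction on $|G|$. We may assume that $\bN_G(P)<G$. Let $m\ge1$ be least with $N_m\bN_G(P)=G$, and put
\[
L=N_{m-1},\qquad H=L\bN_G(P)<G .
\]
Then $N_mP\nor G$, and $H=\bN_G(LP)$ by the Frattini argument. The factor $N_m/L$ is a $p'$-group, since otherwise $N_m\le LP\le H$ and $H=G$.

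By induction, $s_i(H)=s_i(\bN_G(P))$. Lemma \ref{clifford} applies to $G$ and to $H$ with the same set $\Phi$. So it suffices to prove
\begin{equation}\label{goal}
s_i(G_\varphi|\varphi)=s_i(H_\varphi|\varphi)
\end{equation}
for each $P$-invariant stable $\varphi\in\Irr(L)$.

Put $T=G_\varphi$ and $T_j=T\cap N_j$. Apply (F5) to $(T,L,\varphi)$, obtaining $(\wt T,Z,\lambda)$. Since $Z$ is central, $LP/L$ is a $p$-group and $T_m/L$ is a $p'$-group, we can write
\[
\wt{LP}=\wt P\times Z_{p'},\qquad \wt{T_m}=K\times Z_p ,
\]
where $\wt P$ is a Sylow $p$-subgroup and $K$ is a normal $p'$-subgroup of $\wt T$. The subgroup $H_\varphi=\bN_T(LP)$ corresponds to $\bN_{\wt T}(\wt P)$. The subgroup $K\wt P$ contains $Z$ and corresponds to $T_mP=T\cap N_mP$, so it is normal in $\wt T$. Thus Proposition \ref{base} applies to $\wt T$ with the normal $p$-series
\[
1\le K\le\wt{T_m}\le\wt{T_{m+1}}\le\dots\le\wt{T_n}=\wt T .
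\]

Let $X$ be $T$ or $H_\varphi$, and let $\chi\in\Irr(X|\varphi)$. We claim that $\chi$ is stable if and only if $\wt\chi$ is. The factors of $\NN$ up to $N_m$ impose no condition on $\chi$, since $\varphi$ is stable and $N_m/L$ is a $p'$-group. The first two factors of the new series impose no condition on $\wt\chi$, since $K$ is a $p'$-group and $Z_p$ is central. The remaining factors of the series of $X$ and $\wt X$ correspond. At such a $p$-factor $B/B_0$, the condition on $\chi$ is that every constituent of $\chi_B$ restricts homogeneously to $B_0$. By (F5), this is equivalent to the corresponding condition on $\wt\chi$, which proves the claim.

Hence $s_i(X|\varphi)=s_{i-d}(\wt X|\lambda)$, where $p^d=\varphi(1)_p$ and both sides are $0$ if $i<d$. Proposition \ref{base} now gives \eqref{goal}. This proves (2), and summing over $i$ gives (4).

For (1), let $X$ be $G$ or $\bN_G(P)$, and let $\chi\in\Irr_{p'}(X)$. The number of distinct constituents of $\chi_{X\cap N_j}$ divides $\chi(1)$, so $P$ fixes one of them. By Lemma \ref{fix}, $\chi\in\Irr_0(X,\NN)$. The reverse inclusion holds by definition.

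For (3), Lemma \ref{index} applied to $P\nor\bN_G(P)$ shows that $\Irr_i(\bN_G(P),\NN)$ consists exactly of the irreducible characters lying over members of $\Irr_i(P,\NN)$. So it is nonempty if and only if $\Irr_i(P,\NN)$ is, and (3) follows from (2).
\end{proof}

\end{document}
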